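\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Invariant polynomials and non-existence of standard compact Clifford-Klein forms for exceptional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Boche\'nski, Jastrz\k{e}bski and Tralle that a non-compact reductive homogeneous space $G/H$ of an exceptional simple Lie group, with $H$ non-compact, has no standard compact Clifford-Klein form. If $L\backslash G/H$ is compact, then every polynomial on $G$ invariant under $L$ and $H$ is bounded, hence constant. This produces a factorization of a compact Lie group, and in the exceptional case one homotopy group shows that the factorization is trivial. We use no computer calculations, no classification of subalgebras, and neither of Kobayashi's criteria for properness and cocompactness.
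\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a linear real Lie group with simple Lie algebra, and let $H$ be a reductive subgroup of $G$. A compact Clifford-Klein form of $G/H$ is a compact quotient $\Gamma\backslash G/H$ by a discrete subgroup $\Gamma\subset G$ which acts properly and freely. For compact $H$ such quotients exist by a theorem of Borel \cite{borel-ck}. For non-compact $H$ their existence is a difficult question, first studied for space forms in \cite{cm}, \cite{ku} and then in general by Kobayashi \cite{kob}.

The main source of examples is a reductive subgroup $L\subset G$ whose action on $G/H$ is proper and has compact quotient $L\backslash G/H$: one takes for $\Gamma$ a torsion-free cocompact lattice in $L$. When such an $L$ exists, $G/H$ is said to admit a \textit{standard compact Clifford-Klein form}. Kobayashi conjectured that every reductive homogeneous space with a compact Clifford-Klein form also has a standard one (see \cite{ky}, and \cite{kmt} for a recent account). For exceptional groups the standard case was settled by Boche\'nski, Jastrz\k{e}bski and Tralle, and we give a new proof of their result.

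\begin{theorem}[\cite{bjt}, Theorem 1]\label{thm:main}
Suppose that $G$ is a simple linear real Lie group of exceptional type and that $H\subset G$ is a reductive subgroup. If neither $H$ nor $G/H$ is compact, then $G/H$ has no standard compact Clifford-Klein form.
\end{theorem}

In fact we prove a stronger statement, in which properness plays no role.

\begin{theorem}\label{thm:cocompact}
Let $G$ be a non-compact simple linear real Lie group of exceptional type, and let $H,L\subset G$ be reductive subgroups such that $L\backslash G/H$ is compact. Then $\mathfrak{h}=\mathfrak{g}$ or $\mathfrak{l}=\mathfrak{g}$.
\end{theorem}

We know of two earlier routes to Theorem \ref{thm:main}. The proof in \cite{bjt} applies Kobayashi's criteria \cite{kob} to a database of semisimple subalgebras by computer. Twelve triples $(\mathfrak{g},\mathfrak{h},\mathfrak{l})$ remain, and these are excluded with the help of a-hyperbolic ranks, hyperbolic orbits and Tojo's classification \cite{tojo} of the symmetric case. The second route is closer to ours. Mehdi and Olbrich (\cite{mo}, Proposition 2.4) proved that a proper cocompact action of $L$ on $G/H$ is transitive; for special cases see \cite{bt1}, \cite{bt2}. Their proof combines known consequences of properness and cocompactness for the non-compact parts of $\mathfrak{g},\mathfrak{h},\mathfrak{l}$ with the fundamental group of the Lagrangian Grassmannian. Theorem \ref{thm:main} then follows from Onishchik's classification of decompositions of reductive groups \cite{on62}, \cite{on69}.

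Our proof has two steps. In Section \ref{sec:first} we pass directly from the compactness of $L\backslash G/H$ to a factorization $U=U_LU_H$ of the compact dual of $G$. The tools are classical: polynomial invariants separate the orbits of a compact group, Weyl's unitary trick transfers invariance to the non-compact groups, and a bounded polynomial is constant along unipotent one-parameter subgroups, as in the usual proofs of the Borel density theorem. To our knowledge this argument has not been applied to the present problem before. In Section \ref{sec:second} we show that a compact exceptional group has no proper factorization. This fact, and the idea of deducing it from the rational topology of the factors, are due to Onishchik \cite{on62}. We include the few lines which the exceptional case requires, so his classification is not used.

\section{Preliminaries}\label{sec:prelim}

For standard Lie theory we refer to \cite{knapp}. The groups $G,H,L$ have finitely many connected components, and $G_0,H_0,L_0$ are their identity components. The Lie algebra $\mathfrak{g}$ of $G$ is simple and non-compact, and $\mathfrak{g}^c$ is its complexification. We say that $G$ is of \textit{exceptional type} if $\mathfrak{g}$ is a real form of a complex simple Lie algebra of type $G_2,F_4,E_6,E_7$ or $E_8$, or is one of these complex algebras regarded as real.

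As in \cite{kob} and \cite{bjt}, a \textit{reductive subgroup} is closed and its Lie algebra is stable under some Cartan involution of $\mathfrak{g}$. All Cartan involutions are conjugate, and replacing $L$ by a conjugate does not change the homeomorphism type of $L\backslash G/H$. Thus we may assume that one Cartan involution $\theta$ preserves both $\mathfrak{h}$ and $\mathfrak{l}$. Write
$$\mathfrak{g}=\mathfrak{k}+\mathfrak{p},\qquad \mathfrak{h}=\mathfrak{k}_h+\mathfrak{p}_h,\qquad \mathfrak{l}=\mathfrak{k}_l+\mathfrak{p}_l$$
for the decompositions into eigenspaces of $\theta$, and consider the following real subalgebras of $\mathfrak{g}^c$:
$$\mathfrak{u}=\mathfrak{k}+i\mathfrak{p},\qquad \mathfrak{u}_h=\mathfrak{k}_h+i\mathfrak{p}_h,\qquad \mathfrak{u}_l=\mathfrak{k}_l+i\mathfrak{p}_l.$$
Since $\mathfrak{u}$ is a compact real form of $\mathfrak{g}^c$, the set $U=\{e^{\ad X}\mid X\in\mathfrak{u}\}$ is a compact connected subgroup of $GL(\mathfrak{g}^c)$, whose Lie algebra we identify with $\mathfrak{u}$. Let $U_H$ and $U_L$ be the closures of the connected subgroups of $U$ with Lie algebras $\mathfrak{u}_h$ and $\mathfrak{u}_l$.

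Fix a real basis of $\mathfrak{u}$. It is a complex basis of $\mathfrak{g}^c$, so $\Ad(G)$ becomes a group of complex matrices and $U$ a group of real matrices. By a \textit{polynomial} we mean a complex polynomial in the matrix entries.

\begin{lemma}\label{lem:product}
Let $A,B$ be closed subgroups of a compact connected Lie group $M$, and let $\mathfrak{a},\mathfrak{b},\mathfrak{m}$ be the Lie algebras. Then $M=AB$ if and only if $\mathfrak{m}=\mathfrak{a}+\mathfrak{b}$. In this case $M\simeq (A\times B)/S$, where $S\cong A\cap B$.
\end{lemma}

\begin{proof}
The set $AB$ is the orbit of the identity under the action $(a,b)\cdot x=axb^{-1}$ of $A\times B$. Hence it is a compact submanifold with tangent space $\mathfrak{a}+\mathfrak{b}$ at the identity. The stabilizer is the diagonal copy of $A\cap B$.
\end{proof}

The \textit{degrees} of a compact simple Lie algebra are the degrees of the basic invariants of its Weyl group. They are listed in the Appendix. We will use the classical description of the rational homotopy groups of compact Lie groups in the following form.

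\begin{theorem}[\cite{serre}, \cite{borel-top}]\label{thm:serre}
Let $M$ be a compact Lie group and $n\geq 2$. The group $\pi_n(M)$ is infinite if and only if $n=2d-1$, where $d$ is a degree of some simple ideal of the Lie algebra of $M$. In particular, $\pi_n(M)$ is finite for even $n$.
\end{theorem}

\section{Invariant polynomials and a necessary condition for cocompactness}\label{sec:first}

In this section $G$ need not be of exceptional type.

\subsection{Bounded polynomials}

\begin{lemma}\label{lem:bounded}
A polynomial $F$ which is bounded on $\Ad(G)$ is constant on $U$.
\end{lemma}

\begin{proof}
Let $g\in G$, and let $N\in\mathfrak{g}$ be such that $\ad N$ is nilpotent. The function $t\mapsto F(\Ad(g)e^{t\ad N})$ is a bounded polynomial on $\mathbb{R}$, so it is constant. Thus the left-invariant vector field $N$ annihilates $F\circ\Ad$. The span of all such $N$ is $\Ad(G)$-invariant and contains the restricted root spaces. It is therefore a non-zero ideal, hence all of $\mathfrak{g}$, and $F\circ\Ad$ is constant on $G_0$. The holomorphic function $Z\mapsto F(e^{\ad Z})$ on $\mathfrak{g}^c$ is then constant on the real form $\mathfrak{g}$. So it is constant everywhere, and in particular on $\mathfrak{u}$.
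\end{proof}

\subsection{Passing to the compact dual}

\begin{proposition}\label{prop:dual}
If $L\backslash G/H$ is compact, then $U=U_LU_H$.
\end{proposition}

\begin{proof}
Suppose that there is an element $u\in U\setminus U_LU_H$. Then $U_LU_H$ and $U_LuU_H$ are disjoint compact sets of real matrices. By the Weierstrass approximation theorem there is a polynomial $f$ with real coefficients which is negative on the first set and positive on the second. Averaging with respect to the Haar measures, we get a polynomial
$$F(x)=\int_{U_L}\int_{U_H}f(axb)\,db\,da.$$
It satisfies $F(1)<0<F(u)$, and $F(axb)=F(x)$ for all $a\in U_L$, $b\in U_H$ and all complex matrices $x$.

For $X\in\mathfrak{u}_l$ the entire function $z\mapsto F(e^{z\ad X}x)$ is constant on $\mathbb{R}$, hence on $\mathbb{C}$. Since $\mathfrak{k}_l\subset\mathfrak{u}_l$ and $\mathfrak{p}_l\subset i\mathfrak{u}_l$, it follows that $F$ is invariant under left multiplication by $e^{\ad Y}$ for $Y\in\mathfrak{k}_l\cup\mathfrak{p}_l$. These matrices generate $\Ad(L_0)$. In the same way $F$ is invariant under right multiplication by $\Ad(H_0)$.

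The projection $G\to L\backslash G/H$ is open and its target is compact, so $G=LCH$ for some compact $C\subset G$. As $L$ and $H$ have finitely many components, we can enlarge $C$ so that $G=L_0CH_0$. Thus $F$ takes the same values on $\Ad(G)$ as on the compact set $\Ad(C)$. By Lemma \ref{lem:bounded} it is constant on $U$, which contradicts $F(1)<F(u)$.
\end{proof}

\begin{remark}
{\rm If $\mathfrak{h}$ and $\mathfrak{l}$ are semisimple, then $U_H$ and $U_L$ have Lie algebras $\mathfrak{u}_h$ and $\mathfrak{u}_l$, and Proposition \ref{prop:dual} with Lemma \ref{lem:product} gives $\mathfrak{g}=\mathfrak{l}+\mathfrak{h}$. For such triples this is the infinitesimal form of the transitivity result of \cite{mo}, obtained here without assuming properness.}
\end{remark}

\section{Factorizations of compact exceptional groups and the second step of the proof}\label{sec:second}

\begin{proposition}[Onishchik \cite{on62}]\label{prop:factor}
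Let $M$ be a compact connected simple Lie group of type $G_2,F_4,E_6,E_7$ or $E_8$. If $M=AB$ for closed subgroups $A$ and $B$, then $A=M$ or $B=M$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $M$, and choose a degree $d$ of $\mathfrak{m}$ as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$M$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$d$ & $6$ & $12$ & $9$ & $18$ & $30$\\ \hline
\end{tabular}
\end{center}
Then $\mathfrak{m}$ is the only compact simple Lie algebra of rank at most $r$ which has $d$ as a degree. Indeed, the degrees of a classical algebra of rank at most $r$ do not exceed $2r$, and the odd ones do not exceed $r+1$. Also, the list in the Appendix shows that $d$ is not a degree of an exceptional algebra of smaller rank.

By Lemma \ref{lem:product} there is a fibre bundle $A\times B\to M$ with fibre $A\cap B$. It gives an exact sequence
$$\pi_{2d-1}(A)\oplus\pi_{2d-1}(B)\longrightarrow\pi_{2d-1}(M)\longrightarrow\pi_{2d-2}(A\cap B).$$
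By Theorem \ref{thm:serre} the middle group is infinite and the last one is finite. So one of the two summands on the left, say $\pi_{2d-1}(A)$, is infinite. By the same theorem $d$ is a degree of a simple ideal of $\mathfrak{a}$. This ideal is a subalgebra of $\mathfrak{m}$, so its rank is at most $r$, and it must be isomorphic to $\mathfrak{m}$. Hence $\mathfrak{a}=\mathfrak{m}$ and $A=M$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cocompact}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:cocompact}]
By Proposition \ref{prop:dual} we have $U=U_LU_H$. We claim that $U_L=U$ or $U_H=U$.

\begin{enumerate}
\item If $\mathfrak{g}^c$ is simple, then $U$ is a compact simple exceptional group, and the claim is Proposition \ref{prop:factor}.

\item Let $\mathfrak{g}$ be a complex exceptional algebra regarded as real. Then $\mathfrak{k}$ is a compact simple exceptional algebra, it acts irreducibly on $i\mathfrak{p}$, and $i\mathfrak{p}$ generates $\mathfrak{u}$. The Lie algebras $\mathfrak{a}$ of $U_L$ and $\mathfrak{b}$ of $U_H$ are $\theta$-stable, because $\mathfrak{u}_l$ and $\mathfrak{u}_h$ are. By Lemma \ref{lem:product} we have $\mathfrak{u}=\mathfrak{a}+\mathfrak{b}$, and so
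$$\mathfrak{k}=(\mathfrak{a}\cap\mathfrak{k})+(\mathfrak{b}\cap\mathfrak{k}),\qquad i\mathfrak{p}=(\mathfrak{a}\cap i\mathfrak{p})+(\mathfrak{b}\cap i\mathfrak{p}).$$
Let $M\subset U$ be the compact connected subgroup with Lie algebra $\mathfrak{k}$. Lemma \ref{lem:product} and Proposition \ref{prop:factor}, applied to $U_L\cap M$ and $U_H\cap M$, show that one of $\mathfrak{a},\mathfrak{b}$ contains $\mathfrak{k}$, say $\mathfrak{a}$. By irreducibility $\mathfrak{a}\cap i\mathfrak{p}$ is $i\mathfrak{p}$ or $0$, and in the latter case $i\mathfrak{p}\subset\mathfrak{b}$. Thus one of $\mathfrak{a},\mathfrak{b}$ contains $i\mathfrak{p}$ and equals $\mathfrak{u}$.
\end{enumerate}

Suppose that $U_H=U$; the other case is symmetric. The group $U_H$ preserves $\mathfrak{h}^c$, so $\mathfrak{h}^c$ is an ideal of $\mathfrak{g}^c$ and $\mathfrak{h}$ is an ideal of $\mathfrak{g}$. It is non-zero because $U_H$ is non-trivial. Therefore $\mathfrak{h}=\mathfrak{g}$.
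\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a reductive subgroup $L$ acts properly on $G/H$ with compact quotient. Since $G/H$ is non-compact, $G$ is non-compact and $\mathfrak{h}\neq\mathfrak{g}$. Theorem \ref{thm:cocompact} gives $\mathfrak{l}=\mathfrak{g}$. Then the stabilizer $L\cap H$ of the base point of $G/H$ contains the non-compact closed subgroup $H_0$. This is impossible for a proper action.
\end{proof}

\section{Appendix}

The degrees of the compact simple Lie algebras are as follows (\cite{hum}, Section 3.7).

\begin{center}
\begin{tabular}{|c|l|}\hline
Type & Degrees\\ \hline
$A_r$ & $2,3,\dots,r+1$\\
$B_r$, $C_r$ & $2,4,\dots,2r$\\
$D_r$ & $2,4,\dots,2r-2$ and $r$\\ \hline
$G_2$ & $2,6$\\
$F_4$ & $2,6,8,12$\\
$E_6$ & $2,5,6,8,9,12$\\
$E_7$ & $2,6,8,10,12,14,18$\\
$E_8$ & $2,8,12,14,18,20,24,30$\\ \hline
\end{tabular}
\end{center}

\end{document}
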